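\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{KFST}{Kuratowski's Free Set Theorem}
\newtheorem*{sclaim}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\go}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\varnothing}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bt}{{\bowtie}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bp}{\boldsymbol{p}}
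\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vz}{\mathsf{z}}
\newcommand{\vv}{\mathsf{v}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\newcommand{\jz}{$(\vee,0)$}
\newcommand{\jzs}{\jz-semi\-lat\-tice}
\newcommand{\jus}{$(\vee,1)$-semi\-lat\-tice}
\newcommand{\jzh}{\jz-ho\-mo\-mor\-phism}

\begin{document}

\title[The Congruence Lattice Problem over a finite algebra]
{The Congruence Lattice Problem over an arbitrary finite algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Algebraic lattice; distributive; congruence-compatible; finitely generated variety; semilattice; weakly distributive; free set}
\subjclass[2020]{08A30, 06B15. Secondary 06A12, 08B05}

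\begin{abstract}
Wehrung found a distributive algebraic lattice that is not the congruence lattice of any algebra with a congruence-compatible structure of \jus. We determine all the finitely generated varieties that can replace \jus s in this statement. They are those containing no nontrivial algebra whose operations are homomorphisms for some \jzs\ structure. One lattice, with $\aleph_\go$ compact elements, is a counterexample for all of them. For a variety generated by a $q$-element algebra, $\aleph_{2q-2}$ compact elements suffice. The criterion is decidable, and it fails for varieties that are not finitely generated.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $L$ be an algebra, with congruence lattice $\Con L$ and \jzs\ of compact congruences $\Conc L$, and let $\cV$ be a variety, possibly of another similarity type. A \emph{congruence-compatible $\cV$-structure} on $L$ is a member $A$ of $\cV$, with the same universe as $L$, such that $\Con L\subseteq\Con A$. We say that $\cV$ \emph{represents} a lattice~$D$ if $D\cong\Con L$ for some $L$ carrying such a structure. Equivalently, $D$ is the congruence lattice of an algebra obtained by adding operations to a member of~$\cV$. A \jzh\ $\mu\colon S\to T$ is \emph{weakly distributive} if every inequality $\mu(\bx)\leq\by_0\vee\by_1$ comes from an inequality $\bx\leq\bx_0\vee\bx_1$ in $S$ with $\mu(\bx_0)\leq\by_0$ and $\mu(\bx_1)\leq\by_1$.

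Call an algebra $M$ \emph{linear} if its universe can be made into a \jzs\ in such a way that each basic operation $M^k\to M$ is a \jzh. In particular, all the constants of $M$ must then be equal to $0$. We write $\Var(K)$ for the variety generated by an algebra $K$.

Our main result is the following (see Theorems~\ref{T:Main} and~\ref{T:Linear}, and Corollary~\ref{C:Sum}).

\begin{thm}
There is a distributive \jzs\ $S$, with $\aleph_\go$ elements, such that the following are equivalent for every finite algebra $K$.
\begin{enumerate}
\item $\Var(K)$ represents every distributive algebraic lattice.
\item Some algebra $L$ with a congruence-compatible $\Var(K)$-structure admits a weakly distributive \jzh\ from $\Conc L$ onto $S$.
\item $\Var(K)$ has a nontrivial linear member.
\end{enumerate}
For algebras $K$ with at most $q$ elements, where $q\geq2$, one can take $|S|=\aleph_{2q-2}$.
\end{thm}

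The semilattice $S$ is the direct sum of countably many copies of the semilattice $\cG(\Omega)$ used by Wehrung in~\cite{CLP}. For structures with a one-element subalgebra, one copy is enough: if (3) fails, then every weakly distributive \jzh\ from $\Conc L$ to $\cG(\Omega)$ is zero.

Here is the context. Dilworth's Congruence Lattice Problem asked whether every distributive algebraic lattice is the congruence lattice of a lattice. Huhn~\cite{Huhn} gave a positive answer for lattices with at most $\aleph_1$ compact elements. Wehrung \cite[Theorem~6.1]{CLP} obtained the negative solution by proving that, if $|\Omega|\geq\aleph_{\go+1}$ and $L$ has a congruence-compatible structure of \jus, then no weakly distributive \jzh\ $\Conc L\to\cG(\Omega)$ takes the value~$1$. R\r{u}\v{z}i\v{c}ka~\cite{Ruz} lowered the cardinality to $\aleph_2$, which is optimal. Plo\v{s}\v{c}ica \cite{Plo08,Plo20} isolated the notion of an evaporation scheme, found further counterexamples, and studied the limits of the method for majority algebras. Algebras with permutable congruences were treated by R\r{u}\v{z}i\v{c}ka, T\r{u}ma, and Wehrung~\cite{RTW}. In the opposite direction, Adaricheva, Hyndman, Nation, and Nishida \cite[Chapter~9]{AHNN} proved, in a dual formulation, that every distributive algebraic lattice is the congruence lattice of a \jzs\ with operators.

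Thus the two ways of adding a constant to the two-element semilattice lead to opposite answers, and our theorem extends this distinction to all finite algebras. A linear algebra with a binary operation and a constant $o$ satisfies $xx=xo\vee ox$, so it is trivial as soon as the operation is idempotent and $o$ is absorbing. Hence the case $q=2$ of Theorem~\ref{T:Main} contains Wehrung's theorem with R\r{u}\v{z}i\v{c}ka's bound.

We keep the outline of~\cite{CLP}, namely evaporation, erosion, and descent. The erosion argument of that paper depends on the semilattice identities. Ours (Lemma~\ref{L:Erosion}) depends instead on the pigeonhole principle in $K$, and it calls for an Evaporation Lemma with $2q-2$ summands rather than two. Finite generation cannot be omitted from the theorem. We show that \emph{$2$-semilattices} (groupoids in which any two elements generate a semilattice) with an absorbing constant represent every distributive algebraic lattice, although they fail~(3).

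\section{Basic concepts}\label{S:Basic}

We write $\Theta_L(x,y)$ for the congruence of $L$ generated by $(x,y)$, and $\dn\bx$ for the principal ideal generated by an element $\bx$ of a semilattice. The residue of an integer~$n$ modulo $2$ is denoted by $\eps(n)$. An element $o$ of a groupoid is \emph{absorbing} if $xo=ox=o$ for all $x$.

Following~\cite{RTW}, a \emph{distance} on a set $A$, with values in a \jzs\ $S$, is a symmetric map $d\colon A\times A\to S$ such that $d(x,x)=0$ and $d(x,z)\leq d(x,y)\vee d(y,z)$. An operation $f$ on $A$ is \emph{nonexpansive} if
\[
d\bigl(f(x_1,\dots,x_k),f(y_1,\dots,y_k)\bigr)\leq d(x_1,y_1)\vee\dots\vee d(x_k,y_k)
\]
holds identically. If the basic operations of an algebra are nonexpansive, then so are its polynomials, and the relation $d(x,y)\leq\bs$ is a congruence for each $\bs\in S$.

We need two classical results. First, every finite subset of a distributive \jzs\ is contained in a finite distributive \jz-subsemilattice (see Pudl\'ak~\cite{Pud}). The second comes from~\cite{Kur}.

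\begin{KFST}
Let $n$ be a positive integer, let $|W|\geq\aleph_n$, and let $\Phi$ assign a finite set to each $n$-element subset of $W$. Then $W$ has an $(n+1)$-element subset $Y$ which is \emph{free}, in the sense that $\alpha\notin\Phi(Y\setminus\set{\alpha})$ for each $\alpha\in Y$.
\end{KFST}

\section{Gluing ideals in $\cG(\Omega)$}\label{S:Glue}

We recall the construction of \cite[Sections~3 and~4]{CLP}, which goes back to Plo\v{s}\v{c}ica and T\r{u}ma~\cite{PlTu}. For a set $\Omega$, let $\cG_0(\Omega)$ be the \jzs\ with generators $1$, $\ba_0^\xi$, $\ba_1^\xi$ and relations $\ba_0^\xi\vee\ba_1^\xi=1$, for $\xi\in\Omega$. To obtain $\cG_{n+1}(\Omega)$, adjoin freely to $\cG_n(\Omega)$ an element $\bt(\ba,\bb,\bc)$ for each triple with $\bc\leq\ba\vee\bb$, subject to
\begin{equation}\label{Eq:bt}
\bt(\ba,\bb,\bc)\leq\ba,\qquad\bt(\ba,\bb,\bc)\vee\bt(\bb,\ba,\bc)=\bc.
\end{equation}
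The $\cG_n(\Omega)$ form a chain. Its union $\cG(\Omega)$ is distributive, has largest element $1$, and has cardinality $|\Omega|$ if $\Omega$ is infinite. For $X\subseteq\Omega$, one identifies $\cG_n(X)$ with a subsemilattice of $\cG_n(\Omega)$. Put $\ba_j^U=\bigvee_{\xi\in U}\ba_j^\xi$, for finite $U\subseteq\Omega$ and $j<2$. We use the following facts from \cite[Lemmas~3.6, 4.1, and~4.3, and Corollary~4.2]{CLP}. The last one is obtained by removing the elements of $U$ one at a time.
\begin{itemize}
\item[(G1)] $\cG_n(X)\cap\cG_n(Y)=\cG_n(X\cap Y)$.
\item[(G2)] Each $\bx\in\cG(\Omega)$ has a finite \emph{support} $\supp\bx$, such that $\bx\in\cG(X)$ if and only if $\supp\bx\subseteq X$.
\item[(G3)] If $\bx,\by\in\cG(\Omega\setminus U)$ and $\bx\leq\by\vee\ba_j^U$, then $\bx\leq\by$.
\end{itemize}
Two ideals of $\cG(\Omega)$ \emph{agree on $X$} if they have the same intersection with $\cG(X)$.

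\begin{lemma}[Gluing Lemma]\label{L:Glue}
Let $X_0,\dots,X_r\subseteq\Omega$ and let $I_0,\dots,I_r$ be ideals of $\cG(\Omega)$ such that $I_i$ and $I_k$ agree on $X_i\cap X_k$, for all $i,k$. Then some ideal of $\cG(\Omega)$ agrees with $I_i$ on $X_i$, for every $i$.
\end{lemma}

\begin{proof}
Let $h_i\colon\cG(\Omega)\to\set{0,1}$ be the \jzh\ with $h_i^{-1}\set{0}=I_i$. We define a \jzh\ $h$ on each $\cG_n(\Omega)$ in turn, so that $h=h_i$ on $\cG_n(X_i)$ for all $i$. The required ideal is then $h^{-1}\set{0}$.

Let $h(1)$ be the common value of the $h_i(1)$. Put $h(\ba_j^\xi)=h_i(\ba_j^\xi)$ if $\xi\in X_i$, and $h(\ba_j^\xi)=h(1)$ if $\xi$ lies in no $X_i$. This defines $h$ on $\cG_0(\Omega)$.

Now let $\bc\leq\ba\vee\bb$ in $\cG_n(\Omega)$. If $\ba,\bb,\bc\in\cG_n(X_i)$ for some $i$, give $\bt(\ba,\bb,\bc)$ its value under $h_i$. By (G1), this does not depend on $i$. Otherwise give it the value $h(\ba)\wedge h(\bc)$. The triples $(\ba,\bb,\bc)$ and $(\bb,\ba,\bc)$ fall under the same case, and in either case the relations~\eqref{Eq:bt} are respected. So $h$ extends to $\cG_{n+1}(\Omega)$, and it coincides with $h_i$ on the generators of $\cG_{n+1}(X_i)$.
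\end{proof}

The next statement extends \cite[Lemma~4.4]{CLP} to any finite number of summands.

\begin{lemma}[Evaporation Lemma]\label{L:Evap}
Let $X$ be a finite set, let $\delta\notin X$, and let $U_\gamma$ be a finite subset of $\Omega$ for each $\gamma\in X\cup\set{\delta}$. For $\beta\in X$, let $\bu_\beta\in\cG(\Omega\setminus U_\beta)$. Suppose that whenever $\beta\in X$ and $\gamma\in(X\cup\set{\delta})\setminus\set{\beta}$, there is $j<2$ with $\bu_\beta\leq\ba_j^{U_\gamma}$. Then $0$ is the only element of $\cG(\Omega\setminus U_\delta)$ below $\bigvee_{\beta\in X}\bu_\beta$.
\end{lemma}

\begin{proof}
Put $\bu_\delta=0$. By (G3), the ideal $\dn\bu_\beta$ agrees with $\set{0}$ on $\Omega\setminus U_\gamma$ whenever $\gamma\neq\beta$. Hence the Gluing Lemma applies to the ideals $\dn\bu_\beta$ and the sets $\Omega\setminus U_\beta$, for $\beta\in X\cup\set{\delta}$. The resulting ideal contains every $\bu_\beta$ and meets $\cG(\Omega\setminus U_\delta)$ in~$\set{0}$.
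\end{proof}

\section{Erosion without associativity}\label{S:Erosion}

We begin with an argument of the kind used for loop lemmas in the theory of absorption (compare~\cite{BaKo}). Call a groupoid term $p(\vv)$ with parameters \emph{proper} if the variable $\vv$ occurs in it.

\begin{lemma}\label{L:Const}
On every finite idempotent groupoid $C$, some proper term with parameters from $C$ defines a constant map.
\end{lemma}

\begin{proof}
Proper terms are closed under composition, so it suffices to identify two given elements $a_0$ and $b_0$ by a proper term. Write $a\to b$ if $(a,b)=(p(a_0),p(b_0))$ for some proper $p$. This relation is a subgroupoid of $C^2$, and $a\to b$ implies $ca\to cb$ and $ac\to bc$ for every $c\in C$.

Let $C'$ be minimal among the subgroupoids of $C$ containing a pair $a\to b$. By idempotence, $a\to ab$ and $ab\to b$, and $\setm{c\in C'}{a\to c}$ is a subgroupoid. As it contains $ab$ and $b$, it equals $C'$. Therefore $a\to a$.
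\end{proof}

Fix an integer $q\geq2$, and let $\cI_q$ be the variety generated by the idempotent groupoids with at most $q$ elements. It is locally finite. Let $X$ be the disjoint union of two sets $X_0$ and $X_1$, each with $q-1$ elements. We consider groupoid terms in the variables $\vx_\gamma$, for $\gamma\in X$, and $\vz$. For $\beta\in X$, a \emph{$\beta$-term} is a term that contains $\vx_\gamma$ for every $\gamma\neq\beta$ and does not contain $\vx_\beta$.

\begin{lemma}[Erosion Lemma]\label{L:Erosion}
Let $B\in\cI_q$ have an absorbing element $o$. Let $\bar x\in B^X$ and $z_0,\dots,z_n\in B$, with $z_0=o$. Suppose that
\[
h(\bar x,z_i)=h(\bar x,z_{i+1})\quad\text{for all }i<n,\text{ all }\beta\in X_{\eps(i)},\text{ and all $\beta$-terms }h.
\]
Then $s(\bar x,z_n)=o$ for some term $s$.
\end{lemma}

\begin{proof}
We find a term $s$ with $s(\bar x,z_i)=o$ by induction on $i$, starting with $s=\vz$. Suppose that $s$ is given for some $i<n$, and put $j=\eps(i)$. As $o$ is absorbing, we may assume that every $\vx_\gamma$ occurs in $s$.

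Let $F$ be the free groupoid of $\cI_q$ on our variables. Let $C$ be the subgroupoid generated by the $\vx_\gamma$, for $\gamma\in X$, and the $\beta$-terms, for $\beta\in X_j$. By assumption,
\begin{equation}\label{Eq:C}
c(\bar x,z_i)=c(\bar x,z_{i+1})\quad\text{for all }c\in C.
\end{equation}
Pick $\beta_0\in X_j$ and let $w$ be a product of all the $\vx_\gamma$ with $\gamma\neq\beta_0$. Then $w\in C$, and $\vv w\in C$ for every variable $\vv$, because $\vz w$ is a $\beta_0$-term.

\begin{sclaim}
If $\varphi$ is a homomorphism from $F$ to a groupoid with at most $q$ elements, then $\varphi(sw)\in\varphi(C)$.
\end{sclaim}

Indeed, the set $Y=\set{\vz}\cup\setm{\vx_\beta}{\beta\in X_j}$ has $q$ elements. If $\varphi$ is one-to-one on~$Y$, then $\varphi(s)=\varphi(\vv)$ for some $\vv\in Y$, so $\varphi(sw)=\varphi(\vv w)$. Otherwise $\varphi(\vx_\beta)=\varphi(\vv)$ for some $\beta\in X_j$ and some $\vv\in Y\setminus\set{\vx_\beta}$. Substituting $\vv$ for $\vx_\beta$ in $s$ gives a $\beta$-term~$h$, and $\varphi(sw)=\varphi(hw)$. This proves the claim.

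By Lemma~\ref{L:Const}, a proper term $p$ with parameters from $C$ takes a single value $c\in C$ on $C$. The claim yields $\varphi(p(sw))=\varphi(c)$ for all $\varphi$ as above. These homomorphisms separate the points of $F$, so $p(sw)=c$. Since $p$ is proper and $o$ is absorbing, evaluation at $(\bar x,z_i)$ gives $c(\bar x,z_i)=o$. By~\eqref{Eq:C}, $c(\bar x,z_{i+1})=o$.
\end{proof}

\section{Two forbidden operations}\label{S:Forb}

In this section and the next, $q\geq2$ is an integer and $|\Omega|\geq\aleph_{2q-2}$. A \emph{connected space} is a set with a $\cG(\Omega)$-valued distance $d$ such that
\begin{itemize}
\item $d(x,y)=0$ implies $x=y$;
\item for each $\xi\in\Omega$, any two points are joined by a finite sequence in which the distance between consecutive points always lies below $\ba_0^\xi$ or below $\ba_1^\xi$.
\end{itemize}
The range of a nonexpansive self-map of a connected space is again a connected space.

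The first proposition combines permutability at a constant, as in Gumm and Ursini~\cite{GuUr}, with the three-point argument of \cite{PlTu,RTW}.

\begin{proposition}\label{P:Subtr}
Let $B$ be a connected space with an element $o$ and a nonexpansive operation $s$ such that $s(y,y)=o$ and $s(y,o)=y$ for all $y\in B$. Then $B=\set{o}$.
\end{proposition}

\begin{proof}
If $\sigma$ and $\tau$ are congruences of $(B,s)$ and $o\mathrel{\sigma}u\mathrel{\tau}v$, then $o\mathrel{\tau}s(v,u)\mathrel{\sigma}v$. By symmetry, $\sigma\circ\tau$ and $\tau\circ\sigma$ relate $o$ to the same elements, and these form the class of $o$ modulo $\sigma\vee\tau$. Hence, given $y\in B$, there are elements $z_\xi$, for $\xi\in\Omega$, with $d(o,z_\xi)\leq\ba_0^\xi$ and $d(z_\xi,y)\leq\ba_1^\xi$.

For $\xi\neq\eta$ and $k<2$, put
\[
H_{\xi\eta}^k=\dn(\ba_0^\xi\vee\ba_k^\eta)\cap\dn(\ba_1^\xi\vee\ba_{1-k}^\eta).
\]
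Then $d(z_\xi,z_\eta)\in H^0_{\xi\eta}$. By (G3), $H_{\xi\eta}^k$ agrees with $\dn\ba_0^\xi\cap\dn\ba_1^\xi$ on $\Omega\setminus\set{\eta}$, and with $\dn\ba_0^\eta\cap\dn\ba_1^\eta$ on $\Omega\setminus\set{\xi}$.

Choose a three-element set $\set{\alpha,\beta,\gamma}$, disjoint from $\supp d(o,y)$ and free for the map $\set{\xi,\eta}\mapsto\supp d(z_\xi,z_\eta)$. The Gluing Lemma gives an ideal that agrees with $H^0_{\alpha\beta}$ on $\Omega\setminus\set{\gamma}$, with $H^0_{\alpha\gamma}$ on $\Omega\setminus\set{\beta}$, and with $H^1_{\beta\gamma}$ on $\Omega\setminus\set{\alpha}$. It contains $d(z_\alpha,z_\beta)$ and $d(z_\alpha,z_\gamma)$, hence also $d(z_\beta,z_\gamma)$, which therefore belongs to $H^1_{\beta\gamma}$. Consequently,
\[
d(o,y)\leq d(o,z_\beta)\vee d(z_\beta,z_\gamma)\vee d(z_\gamma,y)\leq\ba_0^\beta\vee\ba_1^\gamma.
\]
Two applications of (G3) give $d(o,y)=0$.
\end{proof}

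\begin{proposition}\label{P:Absorb}
Let $B\in\cI_q$ be a connected space with nonexpansive multiplication and an absorbing element $o$. Then $B=\set{o}$.
\end{proposition}

To prove this, fix $y\in B$. An \emph{$n$-path over} a finite set $U\subseteq\Omega$ is a sequence $o=z_0,z_1,\dots,z_n=y$ such that $d(z_i,z_{i+1})\leq\ba^U_{\eps(n-i)}$ for all $i<n$. Let $P(n)$ be the statement that there are $\aleph_{2q-2}$ pairwise disjoint nonempty finite subsets of $\Omega$, each carrying an $n$-path.

Since repetitions are allowed, each singleton carries a path. As $\aleph_{2q-2}$ is regular and uncountable, $P(n)$ holds for some $n$. On the other hand, $P(0)$ implies $y=o$. Proposition~\ref{P:Absorb} is thus a consequence of the following lemma.

\begin{lemma}[Descent Lemma]\label{L:Descent}
For every $n\geq1$, $P(n)$ implies $P(n-1)$.
\end{lemma}

\begin{proof}
Let the sets $U_\alpha$ and the paths $(z_i^\alpha)_{i\leq n}$, for $\alpha\in W$, witness $P(n)$. For finite $Y\subseteq W$, the subgroupoid $B(Y)$ generated by the $z_i^\alpha$ with $\alpha\in Y$ is finite. So is the set
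\[
\Phi(Y)=\setm{\alpha\in W}{U_\alpha\text{ meets }\supp d(u,v)\text{ for some }u,v\in B(Y)}.
\]
Every subset of $W$ of cardinality $\aleph_{2q-2}$ contains a free set with $2q-1$ elements, so there are $\aleph_{2q-2}$ pairwise disjoint such sets. Write one of them as $X\cup\set{\delta}$, with $X=X_0\cup X_1$ as in Section~\ref{S:Erosion}. It suffices to find an $(n-1)$-path over $\bigcup_{\beta\in X}U_\beta$.

Put $x_\gamma=z_1^\gamma$ for $\gamma\in X$. For $j<2$ and $\beta\in X_j$, let $\bu_\beta$ be the join of all the elements
\[
d\bigl(h(\bar x,z_i^\delta),h(\bar x,z_{i+1}^\delta)\bigr),\qquad\text{where }i<n,\ \eps(i)=j,\text{ and $h$ is a $\beta$-term}.
\]
These are distances between points of $B((X\cup\set{\delta})\setminus\set{\beta})$. So the join is finite and, by freeness, $\bu_\beta\in\cG(\Omega\setminus U_\beta)$. Nonexpansiveness gives $\bu_\beta\leq\ba_{\eps(n-j)}^{U_\delta}$. If $\gamma\in X\setminus\set{\beta}$, then every $\beta$-term takes the value $o$ once $x_\gamma$ is replaced by $o$, whence $\bu_\beta\leq d(o,x_\gamma)\leq\ba_{\eps(n)}^{U_\gamma}$. The assumptions of the Evaporation Lemma are therefore satisfied.

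Put $\bu=\bigvee_{\beta\in X}\bu_\beta$. The Erosion Lemma, applied to the quotient of $B$ by the congruence $d(u,v)\leq\bu$, gives a term $s$ with $d(s(\bar x,y),o)\leq\bu$. Both $s(\bar x,y)$ and $o$ belong to $B(X)$, so their distance belongs to $\cG(\Omega\setminus U_\delta)$. By the Evaporation Lemma, $s(\bar x,y)=o$. Since $s$ is idempotent, the elements $s\bigl((z_{i+1}^\beta)_{\beta\in X},y\bigr)$, for $0\leq i\leq n-1$, form the required path.
\end{proof}

\section{The proof of non-representability}\label{S:Proof}

We write $(A,o)$ for the algebra $A$ with the element $o$ added as a constant.

\begin{theorem}\label{T:Main}
Let $K$ be an algebra with at most $q$ elements, where $q\geq2$, and let $|\Omega|\geq\aleph_{2q-2}$. Let $A$ be a congruence-compatible $\Var(K)$-structure on an algebra $L$, and let $\mu\colon\Conc L\to\cG(\Omega)$ be a nonzero weakly distributive \jzh. Suppose that $\set{o}$ is a subalgebra of $A$ or, more generally, that $\mu\Theta_L(o,x)=0$ for all $x$ in the subalgebra of $A$ generated by $o$. Then $\Var(A,o)$ has a nontrivial linear member, with at most $2^{q^{q^2}}$ elements.
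\end{theorem}

The operations of $A$ are nonexpansive for the distance $d(x,y)=\mu\Theta_L(x,y)$. Replace $A$ by its quotient under the congruence $d(x,y)=0$. Then $A$ is nontrivial and $\set{o}$ is a subalgebra. Weak distributivity, applied to $d(x,y)\leq\ba_0^\xi\vee\ba_1^\xi$, shows that $A$ is a connected space.

Let $\cP$ be the clone of term operations of $(A,o)$. Its members are nonexpansive and send $(o,\dots,o)$ to $o$. Its unary members have the form $y\mapsto t(y,o)$ for binary terms $t$, so they form a monoid $E$ with at most $q^{q^2}$ elements. The constant map $\bar o$ is a zero of $E$. Put
\[
N=\setm{u\in E}{fug\text{ is nilpotent for all }f,g\in E}.
\]
This is an ideal of $E$, and it does not contain the identity. Being a finite nil semigroup, it satisfies $N^k=\set{\bar o}$ for all large $k$.

For $t\in\cP$, put $\hat t(y)=t(y,\dots,y)$ and $t_i(y)=t(o,\dots,o,y,o,\dots,o)$, with $y$ in the $i$th place.

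\begin{lemma}\label{L:Additive}
For every binary $t\in\cP$, we have $\hat t\in N$ if and only if $t_1,t_2\in N$.
\end{lemma}

\begin{proof}
We use two constructions. First, for $f,g\in E$, replacing $t(y,z)$ by $f(t(g(y),g(z)))$ replaces each of the maps $u\in\set{\hat t,t_1,t_2}$ by $fug$. So we may make any one of them that lies outside $N$ non-nilpotent, while those in $N$ stay in $N$ and those equal to $\bar o$ stay equal to $\bar o$. We call this \emph{normalizing}. Second, put $t^{(1)}=t$ and $t^{(k+1)}(y,z)=t\bigl(t^{(k)}(y,z),\hat t^{\,k}(z)\bigr)$. Then
\[
t^{(k)}(y,y)=\hat t^{\,k}(y),\qquad t^{(k)}(y,o)=t_1^k(y),
\]
and if $t_2=\bar o$, then $t^{(k)}(o,z)=o$ for all $z$.

Suppose that $\hat t\in N$ and, say, $t_1\notin N$. Normalize so that $t_1$ is not nilpotent, and choose $k$ such that $\hat t^{\,k}=\bar o$ and $e=t_1^k$ satisfies $e^2=e$. The space $e(A)$ is nontrivial and connected, and the operation $e\circ t^{(k)}$ on it contradicts Proposition~\ref{P:Subtr}.

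Now suppose that $t_1,t_2\in N$ and $\hat t\notin N$. Normalize so that $\hat t$ is not nilpotent, and choose $k$ with $N^k=\set{\bar o}$. Compose $t$ with itself along the full binary tree of depth $k$. This gives a $2^k$-ary operation $v$ such that $v_i=\bar o$ for all $i$, while $\hat v=\hat t^{\,k}\notin N$. Let $j\geq1$ be least such that the map $y\mapsto v(y,\dots,y,o,\dots,o)$, with $j$ entries~$y$, lies outside $N$. Put
\[
w(y,z)=v(y,\dots,y,z,o,\dots,o),\quad\text{with $z$ in the $j$th place}.
\]
Then $w_1\in N$, $w_2=\bar o$, and $\hat w\notin N$. Normalize so that $\hat w$ is not nilpotent, and put $m=w^{(k)}$. Then $o$ is absorbing for $m$, and $\hat m$ is not nilpotent.

Put $r=q!$, so that $f^{2r}=f^r$ for every self-map $f$ of $K$. Express $m$ by a term with parameter $o$. Every value $c\in K$ of the parameter defines an operation $m_c$ on $K$. The set $K_c=\hat m_c^{\,r}(K)$ is an idempotent groupoid under $y*z=\hat m_c^{\,2r-1}(m_c(y,z))$. Since $A\in\Var(K)$, the same formulas, with parameter $o$, make $B=\hat m^r(A)$ into a groupoid. A groupoid identity valid in all the $K_c$ translates into an identity of $K$ with one more variable, so it is valid in $B$. Hence $B\in\cI_q$. But $B$ is a nontrivial connected space in which $o$ is absorbing, contrary to Proposition~\ref{P:Absorb}.
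\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Let $M$ be the set of all maps $\varphi\colon E\to\set{0,1}$ such that $\varphi(\bar o)=0$ and $\varphi(\hat t)=\varphi(t_1)\vee\varphi(t_2)$ for every binary $t\in\cP$. It is a \jzs\ under pointwise join. By Lemma~\ref{L:Additive}, it contains the characteristic function of $E\setminus N$, so it is nontrivial. Induction on the arity gives
\begin{equation}\label{Eq:Add}
\varphi(\hat t)=\bigvee_i\varphi(t_i)\quad\text{for all }\varphi\in M\text{ and }t\in\cP.
\end{equation}
If $\varphi\in M$ and $u\in E$, then the map $f\mapsto\varphi(fu)$ belongs to $M$, as one sees by considering $t(u(y),u(z))$. So each $k$-ary $t\in\cP$ defines a \jzh\ $t^M\colon M^k\to M$ by
\[
t^M(\varphi_1,\dots,\varphi_k)(f)=\bigvee_i\varphi_i(ft_i),\quad\text{for }f\in E.
\]
The assignment $t\mapsto t^M$ sends projections to projections and constants to $0$. If $w=t(s^1,\dots,s^l)$, then $fw_i$ is the map $y\mapsto f\bigl(t(s^1_i(y),\dots,s^l_i(y))\bigr)$, so~\eqref{Eq:Add} gives $\varphi(fw_i)=\bigvee_j\varphi(ft_js^j_i)$. Hence $t\mapsto t^M$ preserves composition. It therefore makes $M$ into a linear member of $\Var(A,o)$.
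\end{proof}

Let $\cG(\Omega)^{(\go)}$ be the distributive \jzs\ of all sequences in $\cG(\Omega)$ with finitely many nonzero entries. The following gives the implication (2)$\Rightarrow$(3) of our theorem, with the announced cardinalities.

\begin{corollary}\label{C:Sum}
Let $K$, $q$, and $\Omega$ be as in Theorem~\ref{T:Main}, and suppose that $\Var(K)$ has no nontrivial linear member. If $L$ has a congruence-compatible $\Var(K)$-structure, then there is no weakly distributive \jzh\ from $\Conc L$ onto $\cG(\Omega)^{(\go)}$.
\end{corollary}

\begin{proof}
Each coordinate $\mu_i$ of such a homomorphism would be nonzero and weakly distributive. Pick $o\in L$. The subalgebra that it generates in the $\Var(K)$-structure is finite, so for large $i$ we have $\mu_i\Theta_L(o,x)=0$ for all $x$ in that subalgebra. This contradicts Theorem~\ref{T:Main}.
\end{proof}

\section{Representation theorems}\label{S:Repr}

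One construction will give both the converse and the counterexample without finite generation. The representation in case (N) below is known from~\cite{AHNN}, but we need the additional property~\eqref{Eq:Rees}. The device of adjoining unary operations along a short chain comes from Gr\"atzer and Schmidt~\cite{GrSc}.

\begin{theorem}\label{T:Repr}
Let $S$ be a distributive \jzs. For each of the two conditions below there is an algebra $T$, with a multiplication, a constant $o$, and further operations of arity at most one, that satisfies the condition and has $\Conc T\cong S$.
\begin{itemize}
\item[\textup{(N)}] $(T,\cdot)$ is a semilattice with neutral element $o$, and for all $x,y\in T$ there is $z\in T$ such that
\begin{equation}\label{Eq:Rees}
xz=yz\quad\text{and}\quad\Theta_T(o,z)=\Theta_T(x,y).
\end{equation}
\item[\textup{(A)}] $(T,\cdot)$ is a locally finite $2$-semilattice with absorbing element $o$.
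\end{itemize}
\end{theorem}

\begin{proof}
Let $\cW$ be the variety of semilattices with a neutral constant in case (N), and of $2$-semilattices with an absorbing constant in case (A).

\smallskip\noindent\emph{Step 1. Terms.}
We define terms and labels by simultaneous recursion. \emph{Terms} have no variables, and are built from $o$, the multiplication, and the symbols carried by labels. Each symbol carried by a label comes with a term, called its \emph{substitute}. \emph{Labels} are of two kinds.
\begin{itemize}
\item A triple $(\bs,x,y)$, where $\bs\in S$ and $x,y$ are terms, carries a constant symbol $c$ of its own, with substitute $o$.
\item A sextuple of terms $(x,y,x_0,y_0,x_1,y_1)$ carries four unary symbols of its own: $f_0$ and $f_1$, with substitute $x$, and $f_2$ and $f_3$, with substitute $y$.
\end{itemize}
A finite set of labels is \emph{closed} if, with each label, it contains the labels of all symbols occurring in its entries. The letters $\kappa,\lambda,\mu,\nu$ stand for closed sets throughout this proof. Let $F_\lambda$ be the algebra of terms using only labels from $\lambda$, in the corresponding signature. The set $F$ of all terms is the directed union of the $F_\lambda$, and $F_\mu\cap F_\nu=F_{\mu\cap\nu}$.

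Define retractions $\pi_\mu\colon F\to F_\mu$ recursively. The map $\pi_\mu$ commutes with the operations of $F_\mu$. If the leading symbol of $x$ has its label outside $\mu$ and has substitute~$x'$, then $\pi_\mu x=\pi_\mu x'$. A closed set $\nu$ that contains the label of a symbol has the substitute of that symbol in $F_\nu$, and it follows by induction that $\pi_\mu\pi_\nu=\pi_{\mu\cap\nu}$.

We shall define an $S$-valued distance $d$ on $F_\lambda$ by induction on $|\lambda|$, extending the distances on the $F_\mu$ with $\mu\subsetneq\lambda$, so that the following hold.
\begin{itemize}
\item[(D1)] The operations of $F_\lambda$ are nonexpansive. The quotient of $F_\lambda$ by the relation $d(x,y)=0$ is finite and satisfies the identities of $\cW$.
\item[(D2)] $d(\pi_\nu x,\pi_{\nu\cap\mu}x)\leq d(x,y)$ for $\mu,\nu\subseteq\lambda$, $x\in F_\lambda$, and $y\in F_\mu$.
\item[(D3)] In case (N), $d(x,\pi_\mu x)\leq d(xx',y)$ for $\mu\subseteq\lambda$, $x,x'\in F_\lambda$, and $y\in F_\mu$.
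\end{itemize}
On $F_\es$ we put $d=0$. From now on let $\lambda\neq\es$.

\smallskip\noindent\emph{Step 2. Auxiliary algebras.}
Choose a finite distributive \jz-subsemilattice $D$ of $S$ containing the values of $d$ on all $F_\mu$ with $\mu\subsetneq\lambda$, and the first entries of all triples in~$\lambda$. Fix a join-irreducible, hence join-prime, element $\bp$ of $D$. For $\mu\subsetneq\lambda$, the relation $\bp\nleq d(x,y)$ is a congruence of $F_\mu$. Call the quotient $B_\mu$ a \emph{block}, and write $[x]$ for the class of $x$.

If $\mu,\nu\subseteq\kappa\subsetneq\lambda$, then $B_\mu$ and $B_\nu$ embed in $B_\kappa$, and by (D2) their intersection there is $B_{\mu\cap\nu}$. So each element of a block comes from a least block. We may therefore regard all the blocks as subsets of one set, with $B_\mu\cap B_\nu=B_{\mu\cap\nu}$ for all $\mu,\nu\subsetneq\lambda$. Let $C_{\bp}$ be the union of the blocks, together with a new element $\top$. We interpret the signature of $F_\lambda$ in $C_{\bp}$.

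Call an operation \emph{old} if it belongs to the signature of some block. If an old operation and its arguments all belong to one block, we compute the value there; it does not depend on the block. Otherwise the value is $\top$, except that $o\top=\top o=o$ in case (A).

If some operation is not old, then its label $\rho$ lies in no proper closed subset of $\lambda$. Thus $\rho$ generates $\lambda$, and $\lambda\setminus\set{\rho}$ is the largest proper closed subset of $\lambda$. If $\rho=(\bs,x,y)$, interpret $c$ as $\top$ when $\bp\leq\bs$, and as $o$ otherwise. If $\rho=(x,y,x_0,y_0,x_1,y_1)$, put
\[
(u_0,\dots,u_4)=\begin{cases}
([x],[x],[x],[x],[x]),&\text{if }[x]=[y],\\
([x],[x],\top,\top,[y]),&\text{if }[x]\neq[y]\text{ and }[x_0]=[y_0],\\
([x],\top,\top,[y],[y]),&\text{if }[x]\neq[y]\text{ and }[x_0]\neq[y_0],
\end{cases}
\]
and let $f_i$ send $[x_{\eps(i)}]$ to $u_i$ and every other element to $u_{i+1}$. In all cases, a symbol carried by $\rho$ takes no value other than $\top$ and the class of its substitute.

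The algebra $C_{\bp}$ satisfies the identities of $\cW$. Its multiplication is commutative and idempotent, and $o$ behaves as required. In case (A), two elements either lie in a common block or form a semilattice together with $\top$. In case (N), it follows from (D3) for the blocks that
\begin{equation}\label{Eq:Factors}
bb'\in B_\mu\quad\text{implies}\quad b,b'\in B_\mu,\qquad\text{for }b,b'\in C_{\bp}\text{ and }\mu\subsetneq\lambda.
\end{equation}
So $(bb')b''$ and $b(b'b'')$ both equal $\top$ unless $b,b',b''$ lie in a common block, and the multiplication is associative.

\smallskip\noindent\emph{Step 3. The distance on $F_\lambda$.}
Write $[x]_{\bp}$, or just $[x]$, for the value of $x\in F_\lambda$ in $C_{\bp}$. This extends the earlier notation. Put
\[
d(x,y)=\bigvee\setm{\bp}{\bp\text{ is join-irreducible in $D$ and }[x]_{\bp}\neq[y]_{\bp}}.
\]
This distance extends the earlier ones and satisfies (D1). Conditions (D2) and (D3) are trivial for $\mu=\lambda$. For $\mu\subsetneq\lambda$ they follow, with the help of~\eqref{Eq:Factors}, from this statement about each $C_{\bp}$:
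\begin{equation}\label{Eq:Gate}
[x]\in B_\mu\quad\text{implies}\quad[\pi_\nu x]=[\pi_{\nu\cap\mu}x]\text{ for all }\nu\subseteq\lambda.
\end{equation}
We prove~\eqref{Eq:Gate}, for all $\mu\subsetneq\lambda$ at once, by induction on the length of $x$. Let $[x]\in B_\mu$. We first find $\kappa\subsetneq\lambda$ such that
\begin{equation}\label{Eq:kappa}
[\pi_\nu x]=[\pi_{\nu\cap\kappa}x]\quad\text{for all }\nu\subseteq\lambda.
\end{equation}
As $[x]\neq\top$, there are three possibilities.
\begin{itemize}
\item The leading symbol of $x$ is not old. Take $\kappa=\lambda\setminus\set{\rho}$. Only $\nu=\lambda$ needs checking, and $[x]$ is the class of the substitute, which is $\pi_\kappa x$.
\item We are in case (A), and $x$ is a product with a factor $x'$ of value $o$. The induction hypothesis, applied to $x'$ and $\es$, gives $[\pi_\nu x']=o$. Hence $[\pi_\nu x]=o$ for all $\nu$, and we take $\kappa=\es$.
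\item The leading operation of $x$ and the values of its arguments belong to a block $B_\kappa$. If that operation belongs to $F_\nu$, then it belongs to $F_{\nu\cap\kappa}$, and \eqref{Eq:kappa} follows from the induction hypothesis for the arguments. If not, then its substitute $x'$ lies in $F_\kappa$, and $\pi_\nu x=\pi_\nu x'=\pi_{\nu\cap\kappa}x'=\pi_{\nu\cap\kappa}x$.
\end{itemize}
Now $[\pi_\kappa x]=[x]$ belongs to $B_{\mu\cap\kappa}$, so (D2) for $F_\kappa$ gives $[\pi_{\nu\cap\kappa}x]=[\pi_{\nu\cap\mu\cap\kappa}x]$. Applying~\eqref{Eq:kappa} to $\nu$ and to $\nu\cap\mu$, we obtain~\eqref{Eq:Gate}. This completes the definition of $d$ on $F$.

\smallskip\noindent\emph{Step 4. Congruences.}
Let $T$ be the quotient of $F$ by the relation $d(x,y)=0$. By (D1), its operations are nonexpansive and $(T,\cdot,o)$ is a locally finite member of $\cW$. The following properties of a label are read off from Step~2, applied to the closed set that it generates.

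The constant of a label $(\bs,x,y)$ satisfies $d(o,c)=\bs$, so $d$ maps onto $S$. In case~(N), if $\bs=d(x,y)$, then $xc=yc$ holds in every $C_{\bp}$, hence in $T$.

Suppose that $d(x,y)\leq d(x_0,y_0)\vee d(x_1,y_1)$, and consider the corresponding sextuple. In each $C_{\bp}$, the equalities $[x_0]=[y_0]$ and $[x_1]=[y_1]$ together imply $[x]=[y]$. So $u_i=u_{i+1}$ whenever $[x_{\eps(i)}]=[y_{\eps(i)}]$, and $f_i$ always sends $[y_{\eps(i)}]$ to $u_{i+1}$. Hence $T$ satisfies
\[
x=f_0(x_0),\ \ f_0(y_0)=f_1(x_1),\ \ f_1(y_1)=f_2(x_0),\ \ f_2(y_0)=f_3(x_1),\ \ f_3(y_1)=y.
\]
This proves one direction of the equivalence
\[
d(x,y)\leq d(x_0,y_0)\vee d(x_1,y_1)\iff\Theta_T(x,y)\subseteq\Theta_T(x_0,y_0)\vee\Theta_T(x_1,y_1),
\]
and nonexpansiveness gives the other. Therefore $d(x,y)\mapsto\Theta_T(x,y)$ is a well-defined \jz-embedding of $S$ in $\Conc T$. Its range contains all principal congruences, so it is an isomorphism. In case (N), the constant of the label $(d(x,y),x,y)$ witnesses~\eqref{Eq:Rees}.
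\end{proof}

\begin{theorem}\label{T:Linear}
A variety with a nontrivial linear member represents every distributive algebraic lattice.
\end{theorem}

\begin{proof}
Let $M$ be such a member, and let $R$ be the semiring of \jz-endomorphisms of $M$, so that $0\neq1$ in $R$. Each term operation of $M$ has a unique expression $\bigvee_ir_ix_i$ with $r_i\in R$. Using the same expressions for the basic operations, we turn every left $R$-semimodule into an algebra satisfying all identities of $M$.

Given a distributive algebraic lattice $D$, let $T$ be as in case (N) of Theorem~\ref{T:Repr}, with $\Con T\cong D$. Write its multiplication as $\vee$, with zero $o$. The set $A$ of all \jzh s $R\to T$ with finite range is a left $R$-semimodule under pointwise join and $(r\varphi)(r')=\varphi(r'r)$. For $z\in T$, let $\iota(z)\in A$ take the value $z$ on $R\setminus\set{0}$. Let $L$ be the semimodule $A$, expanded by the operations
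\[
\varphi\mapsto\iota(\varphi(r))\quad(r\in R),\qquad\varphi\mapsto\iota(f(\varphi(1)))\quad(f\text{ a unary operation of }T).
\]
It remains to show that $\Con L\cong\Con T$.

For $\theta\in\Con T$, pointwise congruence modulo $\theta$ is a congruence $\tilde\theta$ of $L$, whose inverse image under $\iota$ is $\theta$. Conversely, let $\gamma\in\Con L$. The join and the added operations ensure that the inverse image $\theta$ of $\gamma$ under $\iota$ is a congruence of $T$, and that $\gamma\subseteq\tilde\theta$. Let $(\varphi,\psi)\in\tilde\theta$. Apply~\eqref{Eq:Rees} to each of the finitely many pairs $(\varphi(r),\psi(r))$, and let $z$ be the join of the resulting elements. Then $(o,z)\in\theta$ and $\varphi\vee\iota(z)=\psi\vee\iota(z)$. As $\iota(z)$ is congruent modulo $\gamma$ to the zero of $A$, we get $(\varphi,\psi)\in\gamma$. So $\gamma=\tilde\theta$, and $\theta\mapsto\tilde\theta$ is an isomorphism.
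\end{proof}

This is the implication (3)$\Rightarrow$(1) of the theorem in the Introduction. The remaining implication (1)$\Rightarrow$(2) is obtained by representing the ideal lattice of $S$.

\section{Discussion}\label{S:Disc}

\subsection{Scope of the criterion}
Let $K$ be a finite algebra of finite type, with at most $q$ elements. By our proof, if $\Var(K)$ has a nontrivial linear member, then it has one with at most $2^{q^{q^2}}$ elements. Membership of a finite algebra in $\Var(K)$ can be tested by an algorithm. Hence \emph{it is decidable whether $\Var(K)$ represents every distributive algebraic lattice}.

Our results also locate the role of associativity in~\cite{CLP}. For a congruence-compatible idempotent multiplication with an absorbing element, Theorem~\ref{T:Main} allows us to replace the semilattice identities by the identities of any finite groupoid. By case (A) of Theorem~\ref{T:Repr}, they cannot be replaced by the two-variable semilattice identities, even if the groupoid is assumed to be locally finite.

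\subsection{Open problems}
For $q=2$, the bound $\aleph_2$ in Theorem~\ref{T:Main} is optimal, by Huhn's theorem. We have not determined the optimal bound for any larger $q$.

\begin{problem}
Is there a finite algebra $K$ such that $\Var(K)$ represents every distributive algebraic lattice with at most $\aleph_2$ compact elements, but has no nontrivial linear member?
\end{problem}

The groupoids in case (A) of Theorem~\ref{T:Repr} are locally finite, but we do not know whether they can be found in a locally finite variety.

\begin{problem}
Does a locally finite variety that represents every distributive algebraic lattice have a nontrivial linear member?
\end{problem}

\end{document}
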